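\documentclass[11pt,british]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\SO}{\operatorname{\textsl{SO}}}
\newcommand{\SOM}{\mathcal{SO}(M)}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\inp}[2]{\langle #1, #2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\trace}{trace}

\title{Harmonic $G$-structures by rotation of frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a closed subgroup $G$ of $\SO(n)$, we give a short proof of the
theorem of Gonz\'alez-D\'avila and Mart\'{\i}n Cabrera which expresses
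the variations of the energy of a $G$-structure through its intrinsic
torsion and characterises the critical points. The Leibniz rule gives
the energy of a rotated structure in closed form, and the first and
second variation formulae are two Taylor coefficients of this
expression. Neither the Levi-Civita connection of $\SOM/G$ nor a tensor
defining the structure is needed. We also correct one term of the
original second variation formula and one of the characterising
conditions. Parallelisms on a flat torus show that both corrections
are necessary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Harmonic maps, in the sense of Eells and Sampson \cite{EeSa}, are the
maps between Riemannian manifolds whose energy is stationary. When a
geometric structure is a section of a bundle, the same functional,
restricted to sections, selects preferred structures. Unit vector
fields were treated in this way by Wiegmink \cite{Wie} and almost
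complex structures by Wood \cite{Wood1}, who later developed a theory
for general homogeneous fibre bundles \cite{Wood2}.

In \cite{GDMC}, Gonz\'alez-D\'avila and Mart\'{\i}n Cabrera consider the
$G$-structures of a closed oriented Riemannian manifold $M$, that is,
the sections $\sigma$ of $\SOM/G$. Their main result
\cite[Theorems 3.3 and 3.6--3.8]{GDMC} describes this variational
problem by means of the intrinsic torsion $\xi$. Up to an additive
constant the energy is $\frac12\int_M\|\xi\|^2dv$, its gradient is
$-d^*\xi$, the critical points are the solutions of $d^*\xi=0$, and the
Hessian at such a point is explicit in $\xi$. Their proof takes place in
the total space $\SOM/G$. It relies on Wood's formulae for the
Levi-Civita connection of that space, on the fibres being totally
geodesic \cite{Vilms} and, for the Hessian, on a computation of their
curvature. The later account of the critical point equation by Loubeau
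and S\'a Earp \cite{LSE} also rests on Wood's formulae.

The most direct derivation of the first variation that we know is due to
Fadel, Loubeau, Moreno and S\'a Earp
\cite[Proposition 1.45 and Corollary 1.46]{FLMS}, who allow the metric
to vary as well. They realise $G$ as the stabiliser of a tensor $\Psi$
and describe $\xi$ by the infinitesimal action of endomorphisms on
$\Psi$. They then find an evolution equation for $\nabla\Psi$, and
extract from it one for $\xi$.

In this paper we dispense with all these intermediate steps. Every
structure near $\sigma$ is of the form $u\sigma$, where $u$ is a field
of rotations of the tangent spaces, and one application of the Leibniz
rule gives
\[
 \E(u\sigma)=\frac n2\Vol(M)
 +\frac12\int_M\big\|\xi-(u^{-1}\nabla u)_{\m_\sigma}\big\|^2dv
\]
(Lemma \ref{rotation}). Here both $\xi$ and the orthogonal projection
$(\cdot)_{\m_\sigma}$ belong to the fixed structure $\sigma$, so the only
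thing left to differentiate is a matrix exponential. The linear term
gives the first variation (Theorem \ref{firstvar}), and hence the
conditions for a critical point (Theorem \ref{critical}). The quadratic
term gives the second variation (Theorem \ref{secondvar}). Apart from
the definitions, these proofs use only the inverse function theorem and
the divergence theorem, and $G$ need not be connected. If the frames are
translated instead of rotated, one obtains the criterion of
\cite{Wood2,GDMC} for $\sigma$ to be a harmonic map
(Theorem \ref{harmmap}).

The device comes from gauge theory, where the Coulomb condition is found
by varying the $L^2$-norm of a connection form along a gauge orbit
\cite[\S2.3]{DK}. Harmonicity has been related to the Coulomb condition
by Teleman \cite{Tel} for sphere bundles, by Grigorian \cite{Gri} for
$\mathrm G_2$-structures, and by Fowdar and S\'a Earp \cite{FSE} for
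$\mathrm{SU}(2)$-structures. Finite transformation laws for the intrinsic
torsion appear in \cite{Gri} for $\mathrm G_2$, and in Bunk's paper
\cite{Bunk} for changes of frame with values in the normaliser of $G$.
For $\mathrm G_2$, second variations are computed in \cite{Bag,DGK}. Our
contribution is to obtain the whole theorem, for every closed $G$, from
a single expansion.

Two assertions of \cite{GDMC}, which we always quote from its arXiv
version, are false as printed, and we prove them in corrected form. The
pair of conditions in Theorem 3.7(iv) there must be replaced by a single
equation. The general Hessian formula in Theorem 3.8 there, repeated in
\cite{MC}, has one term too many; this term vanishes if $\SO(n)/G$ is
given by a symmetric pair. Section \ref{parallelisms} contains the
counterexamples. The applications to almost Hermitian geometry in
\cite[\S4]{GDMC} use neither assertion, and we do not revisit them.

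\section{Preliminaries}

Let $(M,\inp\cdot\cdot)$ be an oriented Riemannian $n$-manifold with
Levi-Civita connection $\nabla$, and let $G$ be a closed subgroup of
$\SO(n)$ with Lie algebra $\g$. On $\so(n)$ we use the inner product
$\inp ab=-\trace ab$, which is invariant under conjugation and satisfies
$\inp a{[b,c]}=\inp{[a,b]}c$. The orthogonal complement $\m$ of $\g$ is
invariant under conjugation by $G$, so $[\g,\m]\subseteq\m$. Throughout,
$\{e_i\}$ is a local orthonormal frame and repeated indices are summed.

A point of the oriented orthonormal frame bundle $\SOM$ is an
orientation preserving isometry $p:\mathbb R^n\to\mathrm T_xM$. A
\emph{$G$-structure} is a section $\sigma$ of $\pi:\SOM/G\to M$, and a
local frame field $p$ is \emph{adapted} to it if $\sigma=pG$. The bundle
$\so(M)$ of skew-symmetric endomorphisms of $\mathrm TM$ is then the
orthogonal sum of
\[
 \g_\sigma=p\,\g\,p^{-1}\qquad\text{and}\qquad
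 \m_\sigma=p\,\m\,p^{-1}.
\]
Subscripts will denote orthogonal projections.

The connection matrix of $\nabla$ in the frame $p$ is the
$\so(n)$-valued one-form $p^{-1}\nabla p$. The \emph{intrinsic torsion}
of $\sigma$ is the $\m_\sigma$-valued one-form $X\mapsto\xi_X$ given in
an adapted frame by
\begin{equation}\label{xi}
 \xi=-p\,(p^{-1}\nabla p)_\m\,p^{-1}.
\end{equation}
This is independent of $p$: if $h$ is $G$-valued, the matrix in the frame
$ph$ is $h^{-1}(p^{-1}\nabla p)h+h^{-1}dh$, and $h^{-1}dh$ is
$\g$-valued. The \emph{minimal connection} $\nabla^G=\nabla+\xi$ has the
$\g$-valued matrix $(p^{-1}\nabla p)_\g$, and therefore preserves
$\m_\sigma$. Its torsion is $T(X,Y)=\xi_XY-\xi_YX$. Since each $\xi_X$
is skew-symmetric,
\begin{equation}\label{xiT}
 2\inp{\xi_ZX}Y=\inp{T(Z,X)}Y-\inp{T(Z,Y)}X-\inp{T(X,Y)}Z.
\end{equation}
The \emph{coderivatives} of $\xi$ and $T$ are the endomorphisms
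\[
 d^*\xi=-(\nabla_{e_i}\xi)_{e_i},\qquad
 d^*T=-(\nabla_{e_i}T)(e_i,\cdot).
\]

\section{Variations of the energy via rotations of frames}

We first recall the metric on $\SOM/G$. Let $p(s)$ be a curve of frames
and let $A$ be the velocity of $p(s)G$. The Levi-Civita connection form
takes the value $p^{-1}\frac{\nabla p}{ds}$ on $p'(s)$. The vertical part
of $A$, regarded as an endomorphism, and the length of $A$ are defined by
\begin{equation}\label{metric}
 \phi(A)=p\Big(p^{-1}\frac{\nabla p}{ds}\Big)_{\m}p^{-1},\qquad
 \|A\|^2=\|\pi_*A\|^2+\|\phi(A)\|^2.
\end{equation}
These are the map $\phi$ and the metric of \cite[\S3]{GDMC}. From now on
$M$ is closed. The \emph{energy} of a map $\sigma:M\to\SOM/G$ is
$\E(\sigma)=\frac12\int_M\|\sigma_*\|^2dv$.

\begin{theorem}\label{energy}
A $G$-structure $\sigma$ with intrinsic torsion $\xi$ satisfies
$\phi\,\sigma_*=-\xi$ and
\[
 \E(\sigma)=\frac n2\Vol(M)+\frac12\int_M\|\xi\|^2dv.
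\]
\end{theorem}

\begin{proof}
Write $\sigma=pG$ locally and compare \eqref{metric} with \eqref{xi}.
For the energy, note also that $\pi_*\sigma_*$ is the identity.
\end{proof}

A \emph{rotation field} is a section $u$ of
$\operatorname{End}(\mathrm TM)$ whose values are orientation preserving
isometries. It carries $\sigma=pG$ to the $G$-structure $u\sigma=(up)G$.
Every smooth variation $\sigma_t$ of $\sigma=\sigma_0$ through
$G$-structures can be written, for small $t$, as
\begin{equation}\label{chart}
 \sigma_t=e^{\eta_t}\sigma,\qquad
 \eta_t=t\varphi+O(t^2)\in\Gamma^\infty(\m_\sigma),
\end{equation}
with $\eta_t$ smooth in $t$ and in the point of $M$. Indeed, by the
inverse function theorem, $a\mapsto e^aG$ maps a ball
$\|a\|<\varepsilon$ of $\m$ diffeomorphically onto a neighbourhood of the
identity coset in $\SO(n)/G$. As $M$ is compact, for small $t$ and any
adapted $p$ we have $\sigma_t=p\,e^{a_t}G$ with a unique $a_t$ in this
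ball. By uniqueness, $\eta_t=p\,a_t\,p^{-1}$ does not depend on $p$. By
\eqref{metric}, $\varphi$ is the \emph{variation field}
$\phi(\frac{d}{dt}|_{t=0}\,\sigma_t)$. Every
$\varphi\in\Gamma^\infty(\m_\sigma)$ occurs, since we may take
$\eta_t=t\varphi$.

The next lemma contains both variation formulae.

\begin{lemma}\label{rotation}
For every rotation field $u$,
\begin{equation}\label{exact}
 \E(u\sigma)=\frac n2\Vol(M)
 +\frac12\int_M\big\|\xi-(u^{-1}\nabla u)_{\m_\sigma}\big\|^2dv.
\end{equation}
Consequently, as $\eta\in\Gamma^\infty(\so(M))$ tends to $0$ in the
$C^1$-norm,
\begin{equation}\label{taylor}
\begin{split}
 \E(e^\eta\sigma)={}&\E(\sigma)-\int_M\inp\xi{\nabla\eta}\,dv\\
 &+\frac12\int_M\Big(\|(\nabla\eta)_{\m_\sigma}\|^2
   +\inp{[\xi,\eta]}{\nabla\eta}\Big)dv+O(\|\eta\|_{C^1}^3).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
If $p$ is adapted to $\sigma$, then $up$ is adapted to $u\sigma$, and
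\[
 (up)^{-1}\nabla(up)=p^{-1}\nabla p+p^{-1}(u^{-1}\nabla u)\,p.
\]
The $\m$-part of the right side is
$-p^{-1}\big(\xi-(u^{-1}\nabla u)_{\m_\sigma}\big)p$. Thus \eqref{exact}
is Theorem \ref{energy} for $u\sigma$. For $u=e^\eta$, the exponential
series gives
\[
 w:=e^{-\eta}\nabla e^\eta
 =\nabla\eta-\tfrac12[\eta,\nabla\eta]+O(\|\eta\|_{C^1}^3).
\]
Since $\xi$ is $\m_\sigma$-valued,
$\|\xi-w_{\m_\sigma}\|^2=\|\xi\|^2-2\inp\xi w+\|w_{\m_\sigma}\|^2$.
Substituting $w$ and using
$\inp\xi{[\eta,\nabla\eta]}=\inp{[\xi,\eta]}{\nabla\eta}$, we get
\eqref{taylor}.
\end{proof}

\begin{theorem}[The first variation formula]\label{firstvar}
For every $G$-structure $\sigma$ and every
$\varphi\in\Gamma^\infty(\m_\sigma)$,
\[
 d\E_\sigma(\varphi)=-\int_M\inp\xi{\nabla\varphi}\,dv
 =-\int_M\inp{d^*\xi}\varphi\,dv.
\]
\end{theorem}

\begin{proof}
Insert \eqref{chart} in \eqref{taylor} and take the coefficient of $t$.
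This gives the first equality. The two integrands differ by the
divergence of the vector field $\inp{\xi_{e_i}}\varphi\,e_i$, which gives
the second.
\end{proof}

\begin{theorem}\label{critical}
The coderivative $d^*\xi$ is a section of $\m_\sigma$, and the following
conditions are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\sigma$ is a critical point of $\E$ among
 $G$-structures.
\item[{\rm (ii)}] $d^*\xi=0$.
\item[{\rm (iii)}] $(\nabla^G_{e_i}\xi)_{e_i}=-\xi_{\xi_{e_i}e_i}$.
\item[{\rm (iv)}] $\inp{(\nabla_{e_i}T)(X,Y)}{e_i}
 =\inp{(d^*T)Y}X-\inp{(d^*T)X}Y$ for all $X,Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
From $\nabla^G=\nabla+\xi$ we have
$(\nabla^G_X\xi)_Y=(\nabla_X\xi)_Y+[\xi_X,\xi_Y]-\xi_{\xi_XY}$. The
bracket vanishes for $X=Y$, so
\[
 d^*\xi=-(\nabla^G_{e_i}\xi)_{e_i}-\xi_{\xi_{e_i}e_i}.
\]
Hence (ii) and (iii) are equivalent. Both terms on the right lie in
$\m_\sigma$, so we may take $\varphi=d^*\xi$ in Theorem \ref{firstvar},
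and (i) and (ii) are equivalent. Finally, differentiating \eqref{xiT}
and contracting the derivative with $Z$ gives
\[
 2\inp{(d^*\xi)X}Y=\inp{(d^*T)X}Y-\inp{(d^*T)Y}X
 +\inp{(\nabla_{e_i}T)(X,Y)}{e_i},
\]
so (ii) and (iv) are equivalent.
\end{proof}

A $G$-structure satisfying these conditions is called \emph{harmonic}.
The Hessian form at such a structure is
$(\Hess\E)_\sigma\varphi=\frac{d^2}{dt^2}|_{t=0}\,\E(\sigma_t)$, for any
variation $\sigma_t$ with variation field $\varphi$.

\begin{theorem}[The second variation formula]\label{secondvar}
If $\sigma$ is harmonic and $\varphi\in\Gamma^\infty(\m_\sigma)$, then
\begin{align}
 (\Hess\E)_\sigma\varphi
 &=\int_M\Big(\|(\nabla\varphi)_{\m_\sigma}\|^2
   +\inp{[\xi,\varphi]}{\nabla\varphi}\Big)dv\label{hess1}\\
 &=\int_M\Big(\|\nabla\varphi\|^2
   +\inp{\nabla\varphi}{2[\xi,\varphi]-[\xi,\varphi]_{\m_\sigma}}
   \Big)dv.\label{hess2}
\end{align}
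In particular, if $[\m,\m]\subseteq\g$, then
\[
 (\Hess\E)_\sigma\varphi
 =\int_M\big(\|\nabla\varphi\|^2-2\|[\xi,\varphi]\|^2\big)dv.
\]
\end{theorem}

\begin{proof}
Because $\sigma$ is harmonic, the linear term of \eqref{taylor} vanishes
for every $\eta\in\Gamma^\infty(\m_\sigma)$, and in particular for each
$\eta_t$ in \eqref{chart}. The coefficient of $t^2/2$ is then
\eqref{hess1}.

Next, $\nabla^G\varphi=\nabla\varphi+[\xi,\varphi]$ is
$\m_\sigma$-valued, so
$(\nabla\varphi)_{\g_\sigma}=-[\xi,\varphi]_{\g_\sigma}$. Therefore
$\|(\nabla\varphi)_{\m_\sigma}\|^2=\|\nabla\varphi\|^2
+\inp{\nabla\varphi}{[\xi,\varphi]_{\g_\sigma}}$, which gives
\eqref{hess2}. If $[\m,\m]\subseteq\g$, then
$[\xi,\varphi]_{\m_\sigma}=0$ and
$\inp{\nabla\varphi}{[\xi,\varphi]}=-\|[\xi,\varphi]\|^2$.
\end{proof}

This completes the proof of the main result. Variations through
arbitrary maps can be handled with frames as well, and this recovers
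\cite[Theorem 3.11]{GDMC}. We use the sign convention
$R(X,Y)=\nabla_{[X,Y]}-[\nabla_X,\nabla_Y]$.

\begin{theorem}\label{harmmap}
A $G$-structure $\sigma$ is a harmonic map into $\SOM/G$ if and only if
$d^*\xi=0$ and $\inp{\xi_{e_i}}{R(e_i,X)}=0$ for all $X$.
\end{theorem}

\begin{proof}
The first variation of the energy of a map is a linear function of the
variation field \cite{EeSa}. Vertical fields are covered by Theorem
\ref{critical}, so it remains to consider the horizontal lift of a vector
field $X$ on $M$. Let $f_t$ be the flow of $X$. For an adapted frame
field $p$, let $p_t(x)$ be the parallel translate of $p(x)$ along
$t\mapsto f_t(x)$. Then $\sigma_t=p_tG$ is independent of $p$ and has the
required variation field. By \eqref{metric},
\[
 \|\sigma_{t*}\|^2=\|f_{t*}\|^2+\|(p_t^{-1}\nabla p_t)_\m\|^2,
\]
where $\nabla$ is pulled back by $f_t$. At $t=0$, the derivative of the
first summand is $2\operatorname{div}X$. Since $p_t$ is parallel in $t$,
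the derivative of $p_t^{-1}\nabla_Yp_t$ is $p^{-1}R(Y,X)p$. Hence, by
\eqref{xi},
\[
 \frac{d}{dt}\Big|_{t=0}\E(\sigma_t)
 =-\int_M\inp{\xi_{e_i}}{R(e_i,X)}\,dv.
\]
The integrand is a one-form evaluated on the arbitrary field $X$, and the
theorem follows.
\end{proof}

\section{Harmonic parallelisms on a flat torus}\label{parallelisms}

Our statements differ from those of \cite{GDMC} in two places. Instead of
condition (iv) of Theorem \ref{critical}, Theorem 3.7 of that paper
requires both
\begin{enumerate}
\item[(a)] $\inp{(\nabla_{e_i}T)(X,Y)}{e_i}=0$ for all $X,Y$, and
\item[(b)] $d^*T$ is skew-symmetric.
\end{enumerate}
In Theorem 3.8 of that paper, the integrand of \eqref{hess2} has the
additional term $-\frac12\|[\xi,\varphi]_{\m_\sigma}\|^2$. We show that
neither version can hold, already for the trivial group, which is closed
and connected.

Let $M=\mathbb R^3/(2\pi\mathbb Z)^3$ be the flat torus with its standard
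frame $e_1,e_2,e_3$, and let $G=\{1\}$. A $G$-structure is a map
$p:M\to\SO(3)$, and we have $\m=\so(3)$, $\xi=-(dp)\,p^{-1}$ and
$d^*\xi=-\partial_i\xi_{e_i}$. Put $L_iv=e_i\times v$. Then $\|L_i\|^2=2$,
$e^{2\pi L_i}=1$, and $[L_1,L_2]=L_3$ together with its cyclic
permutations.

\begin{example}
For $p=e^{x_1L_3}e^{x_2L_1}$ we find
\[
 \xi_{e_1}=-L_3,\qquad
 \xi_{e_2}=-\cos x_1\,L_1-\sin x_1\,L_2,\qquad \xi_{e_3}=0.
\]
Thus $d^*\xi=0$. However,
$T(e_2,e_3)=-\sin x_1\,e_1+\cos x_1\,e_2$, so
$\inp{(\nabla_{e_i}T)(e_2,e_3)}{e_i}=-\cos x_1$. Hence \emph{a harmonic
structure need not satisfy} (a).

Now take the constant variation field $\varphi=L_3$. The structures
$e^{t\varphi}p(x)=p(x+te_1)$ are translates of $p$. They all have the
same energy, so $(\Hess\E)_p\varphi=0$, in agreement with \eqref{hess2}.
On the other hand $\|[\xi,\varphi]\|^2=2$, and \emph{the formula with the
additional term gives the wrong value $-\Vol(M)$}. That term arises in
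\cite{GDMC} from the curvature of the fibre, where
$\|[\xi_X,\varphi]_{\m_\sigma}\|^2$ receives the coefficient $-\frac34$
instead of $-\frac14$.
\end{example}

\begin{example}
For $p=e^{(\sin x_1)L_1}$ we have $\xi=-\cos x_1\,dx_1\otimes L_1$. The
tensor $T$ depends only on $x_1$ and takes values orthogonal to $e_1$, so
(a) holds. Moreover $T(e_1,\cdot)=\xi_{e_1}$, so
$d^*T=d^*\xi=-\sin x_1\,L_1$. This is skew-symmetric and not identically
zero. Hence \emph{a structure satisfying} (a) \emph{and} (b) \emph{need
not be harmonic}.
\end{example}

\end{document}
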